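# A short proof of Onshuus's theorem on the definability of Lie isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onshuus proved that a Lie isomorphism between groups definable in an o-minimal expansion of the real field is definable in the Pfaffian closure exactly when it matches the maximal normal torsion-free definable subgroups. We give a short proof. The graph of any Lie homomorphism with connected domain is the kernel of a Lie homomorphism from a definable group to an abelian group, so it is locally cut out by primitives of definable 1-forms. The argument extends the theorem to all Lie homomorphisms. It also removes the hypotheses on surjectivity and the exponential function from Onshuus's criterion for definability in the original structure.

## 1. Introduction

Fix an o-minimal expansion $\mathcal R$ of the real field, and let $\mathcal R_{\rm Pfaff}$ be its Pfaffian closure [S]. Unless another structure is named, *definable* means definable in $\mathcal R$ with parameters. Definable groups carry their canonical definable $C^2$ Lie structure, and a *Lie homomorphism* is a $C^2$ homomorphism.

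For a definable group $G$, we write:

- $G^0$ for its identity component;
- $\operatorname{Rad}(G)$ for its largest connected solvable normal definable subgroup;
- $U(G)$ for its largest torsion-free normal definable subgroup.

### Known results

Wilkie [W] showed that the real field remains o-minimal after adding the isomorphism $\exp:(\mathbb R,+)\to(\mathbb R_{>0},\cdot)$. Peterzil, Speissegger and Starchenko [PSS] treated one-dimensional group intervals in general. Onshuus proved the following two theorems in arbitrary dimension.

**Theorem A** ([O, Theorem 1.6 and §3]). *Let $\alpha:G\to H$ be a Lie isomorphism of definable groups. If $\alpha(U(G))=U(H)$, then $\alpha$ is definable in $\mathcal R_{\rm Pfaff}$. Otherwise $(\mathcal R,\alpha)$ is not o-minimal.*

**Theorem B** ([O, Theorem 1.1]). *Suppose that $\mathcal R$ defines the real exponential function. A surjective Lie homomorphism $\alpha:G\to H$ of definable groups is definable if its restriction to every definable abelian subgroup of $\operatorname{Rad}(G)$ is definable.*

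The proofs in [O] are the only ones I know of. I have not been able to consult the full text of the recent monograph [CO], so all comparisons below are with [O].

### What is new

The main contribution is a simpler proof of Theorem A. It gives a more general statement.

**Theorem 1.** *For any Lie homomorphism $\alpha:G\to H$ of definable groups, the following are equivalent.*

1. *$(\mathcal R,\alpha)$ is o-minimal.*
2. *$\alpha(U(G))$ is contained in a torsion-free definable subgroup of $H$.*
3. *$\alpha$ is definable in $\mathcal R_{\rm Pfaff}$.*

*If $\alpha$ is an isomorphism, these conditions are equivalent to $\alpha(U(G))=U(H)$.*

The substantial implication is (2)⇒(3). Its entire proof is §3, and it uses only the background facts in §2, which also underlie [O]. The following ingredients of the original proof of Theorem A are no longer needed:

- Levi subgroups, and the definability of their products with the centre;
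- semialgebraicity of semisimple matrix groups, and the comparison of sections of central extensions;
- supersolvability of torsion-free groups, Dixmier's theorem and the splitting of matrix groups;
- the splitting of torsion-free abelian groups by means of cocycles;
- nested Rolle leaves.

The easy converse is proved in §4. The same method strengthens Theorem B, as we show in §5.

**Theorem 2.** *Any Lie homomorphism $\alpha:G\to H$ of definable groups is definable if its restriction to every connected definable abelian subgroup $A\le\operatorname{Rad}(G)$ is definable.*

*If $\mathcal R$ defines the real exponential function, it suffices to consider those $A$ with $\dim A/(A\cap Z(G^0))\le1$.*

The first assertion needs neither surjectivity nor the exponential function. The second recovers the "near central" refinement proved for connected groups in [O, §2].

Finally, §6 shows that $\mathcal R_{\rm Pfaff}$ in Theorem 1 can be replaced by an expansion of $\mathcal R$ by finitely many one-variable antiderivatives.

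### Sources of ideas

The use of the adjoint representation for definable groups follows [PPS]. The observation that commutators depend only on classes modulo the centre is exploited in [HPP, §2]. Differentiating the homomorphism identity to obtain a Pfaffian equation is the method of [PSS] in dimension one. Passing from a neighbourhood of the identity to a compact set is used in [O, §3.2], where the local statement for abelian groups is credited to Binyamini. The simplification here comes from Lemma 3, which lets us apply these ideas to the whole graph at once.

## 2. Background

We use the elementary properties of o-minimal structures in [D], elementary Lie theory, and the following facts. They hold in every o-minimal expansion of the real field.

**(F1)** ([P], [PPS]; see the summary in [B, §2].) A definable group has a finite definable $C^2$ atlas making it a Lie group. Definable subgroups are closed submanifolds, and definable homomorphisms are Lie homomorphisms. Quotients by definable normal subgroups are definable groups. The subgroup $G^0$ is definable and has finite index, and the adjoint representation $\operatorname{Ad}$ is definable.

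Definable subgroups satisfy the descending chain condition. Hence every subset $X\subseteq G$ has a definable centralizer $C_G(X)$ and lies in a smallest definable subgroup $\langle X\rangle_{\rm def}$.

**(F2)** ([CP, Proposition 2.1 and its proof].) A torsion-free definable group is connected and solvable. It has a finite subnormal series of definable subgroups with one-dimensional quotients. Its images under definable homomorphisms are torsion-free. The subgroup $U(G)$ exists for every definable $G$.

**(F3)** ([CP, Proposition 2.2 and the proof of Proposition 2.6].) We have $U(G)=U(\operatorname{Rad}(G))$, and $\operatorname{Rad}(G)/U(G)$ is compact.

**(F4)** ([HPP, Claim 3.1(v)].) For some $r$, every element of the semisimple group $G^0/\operatorname{Rad}(G)$ is a product of $r$ commutators. The cited claim says that definably connected semisimple groups are perfect in every o-minimal structure. Applying it in a saturated elementary extension gives the bound $r$.

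**(F5)** ([S, Introduction].) The structure $\mathcal R_{\rm Pfaff}$ is o-minimal. If $O\subseteq\mathbb R^n$ is definable, open and connected, and the partial derivatives of a $C^1$ function $f:O\to\mathbb R$ are definable and $C^1$, then $f$ is definable in $\mathcal R_{\rm Pfaff}$.

The atlas in (F1) also serves in any o-minimal expansion of $\mathcal R$. Passing to such an expansion therefore does not change the Lie structure.

## 3. The main argument

**Lemma 3.** *Let $\alpha:G\to H$ be a Lie homomorphism of definable groups, with $G$ connected. There is a definable abelian subgroup $A\le H$, commuting with $\alpha(G)$, such that*
$$P=\{(g,\alpha(g)a):g\in G,\ a\in A\}$$
*is a definable subgroup of $G\times H$.*

*Proof.* The differential $d\alpha$ at the identity is a linear map, so it is definable. Hence the set
$$Q=\{(g,h)\in G\times H:\ \operatorname{Ad}(h)\circ d\alpha=d\alpha\circ\operatorname{Ad}(g)\}$$
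is definable. The two sides of this equation are the differentials of the homomorphisms
$$x\mapsto h\,\alpha(x)\,h^{-1}\qquad\text{and}\qquad x\mapsto\alpha(g)\,\alpha(x)\,\alpha(g)^{-1}.$$
Since $G$ is connected, the differentials agree exactly when the homomorphisms agree. Thus
$$Q=\{(g,\alpha(g)c):g\in G,\ c\in C\},\qquad\text{where } C=C_H(\alpha(G)).$$

The group $C$ is definable, being the fibre of $Q$ over the identity. Let $A$ be its centre. As $\alpha(g)$ centralizes $C$, an element $\alpha(g)c$ with $c\in C$ centralizes $C$ if and only if $c\in A$. Therefore
$$P=Q\cap\bigl(G\times C_H(C)\bigr),$$
which is definable. It is a subgroup because $A$ commutes with $\alpha(G)$. ∎

When $\alpha$ is surjective, we simply have $A=Z(H)$ and $P=Q$.

**Lemma 4.** *Let $\alpha:G\to H$ be as in Lemma 3.*

(a) *The restriction of $\alpha$ to the set $D=\{[x,y]:x,y\in G\}$ is definable in $\mathcal R$.*

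(b) *The restriction of $\alpha$ to some open neighbourhood of the identity is definable in $\mathcal R_{\rm Pfaff}$.*

(c) *If $H$ is torsion-free, then $\alpha$ is definable in $\mathcal R_{\rm Pfaff}$.*

*Proof.* Take $A$ and $P$ from Lemma 3. For $x,y\in G$ and $a,b\in A$,
$$\bigl[(x,\alpha(x)a),\,(y,\alpha(y)b)\bigr]=\bigl([x,y],\,\alpha([x,y])\bigr).$$
So the graph of $\alpha|_D$ is the set of commutators of the definable group $P$. This proves (a).

We prove (b) and (c) together. The map
$$\delta:P\to A,\qquad \delta(g,h)=\alpha(g)^{-1}h,$$
is a Lie homomorphism whose kernel is the graph $\Gamma$ of $\alpha$.

Since $A$ is abelian, its exponential map $\operatorname{Lie}(A)\to A$ is a homomorphism and a local diffeomorphism. Let $\log:\Omega\to\operatorname{Lie}(A)$ be a local inverse, where $\Omega$ is an open neighbourhood of the identity $e$ and $\log e=0$. Choose a definable open neighbourhood $W$ of the identity of $P$ with $\delta(W)\subseteq\Omega$, for example a small coordinate ball.

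In case (c), $A$ is torsion-free, hence connected by (F2). Its exponential map is then an isomorphism, and we take $\Omega=A$ and $W=P$.

In either case, put $f=\log\circ\,\delta:W\to\operatorname{Lie}(A)$. For each $p\in W$ and all $q$ sufficiently close to the identity,
$$f(pq)=f(p)+f(q).$$
Let $L_p$ denote left translation by $p$ in $P$. Differentiating in $q$ at the identity gives
$$df_p=df_e\circ\bigl((dL_p)_e\bigr)^{-1}.\tag{$*$}$$

In definable charts, $df_e$ is a constant real matrix, and the entries of $(dL_p)_e$ are first partial derivatives of the definable $C^2$ multiplication of $P$. Hence the partial derivatives of $f$ are definable and $C^1$. The set $W$ is covered by finitely many connected definable open subsets, each lying in a chart. Applying (F5) to each coordinate of $f$ on each of these sets shows that $f$ is definable in $\mathcal R_{\rm Pfaff}$.

Consequently $\Gamma\cap W=f^{-1}(0)$ is definable in $\mathcal R_{\rm Pfaff}$. This set is the graph of $\alpha$ over the open neighbourhood $\{g:(g,\alpha(g))\in W\}$ of the identity. In case (c) it is all of $\Gamma$. ∎

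Now let $\alpha:G\to H$ be any Lie homomorphism of definable groups. Call a set $X\subseteq G$ *good* in an expansion of $\mathcal R$ if the graph of $\alpha|_X$ is definable in that expansion. Finite sets are good. A product $XY$ of good sets is good, because the graph over $XY$ is the product, in the group $G\times H$, of the graphs over $X$ and $Y$. We write $X^m$ for the set of products of $m$ elements of $X$.

Let $D$ be the set of commutators of $G^0$, and let $F$ be a finite set of representatives for $G/G^0$. By (F4),
$$G=F\cdot D^r\cdot\operatorname{Rad}(G)$$
for some $r$. Lemma 4(a), applied to $\alpha|_{G^0}$, therefore gives the following.

> **(†)** In any expansion of $\mathcal R$, if $\operatorname{Rad}(G)$ is good, then $\alpha$ is definable.

**Proof of Theorem 1, (2)⇒(3).** Here *good* means good in $\mathcal R_{\rm Pfaff}$. Put $U=U(G)$ and $R=\operatorname{Rad}(G)$. Let $T\le H$ be a torsion-free definable subgroup containing $\alpha(U)$. The group $U$ is connected by (F2), so Lemma 4(c), applied to $\alpha|_U:U\to T$, shows that $U$ is good.

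By Lemma 4(b), applied to $\alpha|_R$, the identity has a good open neighbourhood $V$ in $R$. Since $R$ is connected, the increasing open sets $V^m$ cover $R$. Since $R/U$ is compact by (F3), one of them maps onto $R/U$. Thus $R=V^mU$ is good, and (†) finishes the proof. ∎

Taking $T=U(H)$ proves the first assertion of Theorem A, which is [O, Theorem 1.6].

## 4. The converse

The next lemma is the usual double-centralizer argument. We include its proof for completeness.

**Lemma 5.** *If $N$ is a solvable subgroup of a definable group, then $S=\langle N\rangle_{\rm def}$ has a finite series of definable normal subgroups with abelian quotients.*

*Proof.* We use induction on the derived length of $N$. The case $N=\{e\}$ is trivial. Otherwise let $M$ be the last nontrivial term of the derived series of $N$. The group $A=Z(C_S(M))$ is definable and abelian, and it contains $M$.

The normalizer of $A$ in $S$ is definable and contains $N$, so it equals $S$. The image of $N$ in $S/A$ has smaller derived length and lies in no proper definable subgroup. Apply the induction hypothesis to that image and pull back the resulting series. ∎

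**End of the proof of Theorem 1.** The implication (3)⇒(1) follows from (F5).

Assume (1). By (F2) in the structure $(\mathcal R,\alpha)$, the group $N=\alpha(U(G))$ is torsion-free, connected and solvable. Let $S$ be the smallest $\mathcal R$-definable subgroup of $H$ containing $N$. It is connected because $N\subseteq S^0$, and it is solvable by Lemma 5. Hence $S/U(S)$ is compact by (F3).

By (F1) and (F2) in $(\mathcal R,\alpha)$, the image of $N$ in $S/U(S)$ is closed and torsion-free. A nontrivial compact Lie group has torsion, so this image is trivial. Thus $N\subseteq U(S)$, and minimality gives $S=U(S)$. So $S$ is torsion-free, which proves (2).

Suppose in addition that $\alpha$ is an isomorphism. Then $N$ is normal in $H$, and by minimality so is $S$. Hence
$$\alpha(U(G))\subseteq S\subseteq U(H).$$
The same argument for $\alpha^{-1}$ gives $\alpha(U(G))=U(H)$. Conversely, this equality implies (2). ∎

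## 5. Proof of Theorem 2

In this section *good* means good in $\mathcal R$. A definable subgroup is good whenever its identity component is good. By (†), it suffices to show that $\operatorname{Rad}(G)$ is good.

**The first assertion.** For $x\in\operatorname{Rad}(G)$, the group $\langle x\rangle_{\rm def}$ lies in $Z(C_{\operatorname{Rad}(G)}(x))$. It is therefore abelian, and so it is good by hypothesis.

Let $K\trianglelefteq L$ be consecutive terms of the series that Lemma 5 gives for $\operatorname{Rad}(G)$. We show that if $K$ is good, then so is $L$. Since $L/K$ is abelian, every set
$$L'=\langle x_1\rangle_{\rm def}\cdots\langle x_k\rangle_{\rm def}\,K\qquad(x_i\in L)$$
is a good definable normal subgroup of $L$. Choose one of maximal dimension.

For every $x\in L$, the group $L'$ then has finite index in $\langle x\rangle_{\rm def}L'$. Hence $L/L'$ is a torsion group. A Lie group of positive dimension has elements of infinite order, so the definable group $L/L'$ is finite. Thus $L$ is good. Induction along the series proves the first assertion.

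**The second assertion.** Assume that $\mathcal R$ defines the real exponential function. We first check that a connected abelian definable group $B\le GL_n(\mathbb R)$ is a product of definable one-parameter subgroups. This is known (compare [O, §2.1]), but a direct proof is short.

Let $K$ be the maximal compact torus of $B$. The image of $U(B)$ in the vector group $B/K$ is a linear subspace, and it is cocompact by (F3). Hence $B=K\cdot U(B)$.

The torus $K$ is a product of circles. Each circle is semialgebraic, since its matrix entries can be parametrized by polynomials in $\cos t$ and $\sin t$.

Let $X\in\operatorname{Lie}(U(B))$, and let $\mu$ be a complex eigenvalue of $X$. The $\mu$-eigenspace contains a common eigenvector of $U(B)$, which gives a definable character $\lambda:U(B)\to\mathbb C^\times$ with $\lambda(e^{tX})=e^{t\mu}$. By (F1) and (F2), the image of $\lambda/|\lambda|$ is a closed torsion-free subgroup of the circle, so it is trivial. Thus $\mu$ is real. By the Jordan normal form, $t\mapsto e^{tX}$ is definable from the real exponential function. Letting $X$ run through a basis completes the check.

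Now let $A\le\operatorname{Rad}(G)$ be connected, abelian and definable. Write
$$\operatorname{Ad}(A)=B_1\cdots B_k$$
with $k\ge1$ and each $B_i$ a definable subgroup of dimension at most one. Put $A_i=A\cap\operatorname{Ad}^{-1}(B_i)$, so that $A=A_1\cdots A_k$. The kernel of $\operatorname{Ad}$ on $G^0$ is $Z(G^0)$, so
$$\dim A_i^0/(A_i^0\cap Z(G^0))\le1.$$
The weaker hypothesis therefore makes each $A_i$ good. Hence $A$ is good, and the first assertion applies. ∎

## 6. Antiderivatives suffice

The construction in [O, §4] adds three kinds of functions: restricted solutions of Pfaffian systems, generalized exponentials, and antiderivatives. Our proof needs only the last kind, and needs no iteration.

**Proposition 6.** *Under the conditions of Theorem 1, $\alpha$ is definable in a structure $(\mathcal R,F_1,\dots,F_s)$, where each $F_i$ is an antiderivative of a continuous $\mathcal R$-definable function on an open interval.*

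*Proof.* In §3 the Pfaffian closure was used only to define the function $f:W\to\operatorname{Lie}(A)$ of Lemma 4, once in case (b) and once in case (c).

A definable set $X\subseteq W$ of dimension one is a finite union of points and images of definable $C^1$ curves $\gamma:(0,1)\to W$. By $(*)$, each derivative $(f\circ\gamma)'$ is continuous and definable. So $f|_X$ becomes definable after adding finitely many antiderivatives of the stated kind.

In case (b), let $X_1,\dots,X_n$ be short open segments of the coordinate axes through the origin, in a chart centred at the identity of $P$. If they are short enough, then $X_1\cdots X_n\subseteq W$ and
$$f(x_1\cdots x_n)=f(x_1)+\dots+f(x_n)\qquad(x_i\in X_i).$$
This formula defines $f$ on $X_1\cdots X_n$ from the restrictions $f|_{X_i}$. By the inverse function theorem, that set contains a neighbourhood of the identity. Shrink $W$ to lie inside it.

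In case (c), as applied in §3, the group $P\le U\times T$ is torsion-free. Take the series given by (F2), and choose definable sets of coset representatives for its quotients. This gives one-dimensional definable sets $X_i$ with $P=X_1\cdots X_n$. Here $f$ is a homomorphism, so the same formula defines it on all of $P$. ∎

## References

Statement numbers in [CP], [HPP] and [O] refer to the arXiv versions.

[B] E. Baro, *The derived subgroup of linear and simply-connected o-minimal groups*, arXiv:1802.07109.

[CO] A. Conversano and A. Onshuus, *Lie groups and o-minimality: A guide on groups definable in o-minimal structures*, MODNET preprint, 2026.

[CP] A. Conversano and A. Pillay, *Connected components of definable groups and o-minimality I*, Adv. Math. 231 (2012), 605–623; arXiv:1101.5705.

[D] L. van den Dries, *Tame topology and o-minimal structures*, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

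[HPP] E. Hrushovski, Y. Peterzil and A. Pillay, *On central extensions and definably compact groups in o-minimal structures*, J. Algebra 327 (2011), 71–106; arXiv:0811.0089.

[O] A. Onshuus, *Continuous isomorphisms between groups definable in o-minimal expansions of the real field*, arXiv:2302.04251.

[P] A. Pillay, *On groups and fields definable in o-minimal structures*, J. Pure Appl. Algebra 53 (1988), 239–255.

[PPS] Y. Peterzil, A. Pillay and S. Starchenko, *Definably simple groups in o-minimal structures*, Trans. Amer. Math. Soc. 352 (2000), 4397–4419.

[PSS] Y. Peterzil, P. Speissegger and S. Starchenko, *Adding multiplication to an o-minimal expansion of the additive group of real numbers*, in Logic Colloquium '98, Lecture Notes in Logic 13, 2000.

[S] P. Speissegger, *The Pfaffian closure of an o-minimal structure*, J. Reine Angew. Math. 508 (1999), 189–211; arXiv:math/9710220.

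[W] A. J. Wilkie, *Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function*, J. Amer. Math. Soc. 9 (1996), 1051–1094.
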